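\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}\newcommand{\cW}{\mathcal W}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}\newcommand{\cZ}{\mathcal Z}\newcommand{\cD}{\mathcal D}

\begin{document}

\title[High frequency radiation on periodic waves]{High frequency radiation on periodic waves of non-integrable KdV equations}
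\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ostrovsky and generalized KdV equations on the circle. The initial data consist of a stable periodic wave, which need not be small, and high frequency radiation. For almost every wave we prove that the wave survives for times longer than any power of the frequency. For the Ostrovsky equation the radiation may have any $L^2$ norm, and it stays at high frequencies. For generalized KdV, with any polynomial nonlinearity, it may have arbitrarily large energy. It follows that no solution relaxes to such a wave at a power rate.
\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq}
q_t+q_{xxx}+f(q)_x=\beta\,\p_x^{-1}q,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
is KdV when $f(q)=q^2/2$ and $\beta=0$. We consider real solutions in two cases:
\begin{itemize}
\item[(O)] $f(q)=q^2/2$, $\beta>0$, and $q$ has mean zero. This is the Ostrovsky equation \cite{Os} for waves in a rotating fluid.
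\item[(G)] $f$ is a real polynomial of degree at least two and $\beta=0$. This is the generalized KdV equation.
\end{itemize}
Apart from (G) in degrees two and three, these equations are not believed to be integrable. They have periodic traveling waves which generalize the cnoidal waves of KdV.

A standard heuristic says that in subcritical problems high frequencies hardly interact with low ones \cite{Tao}. Erdo\u gan, Tzirakis and Zharnitsky \cite{ETZ}, following \cite{ETZ0}, confirmed it for a cnoidal wave of KdV and radiation $g$ with $\|g\|_{L^2}\les1$ and $\|g\|_{H^{-s}}=\eps$, $0<s<1/2$. They showed that the two parts superpose with an error $O(\eps e^{Ct})$, which is small for times of order $\log(1/\eps)$. They also pointed to non-integrable models, and to the connection with adiabatic invariance.

For KdV itself, longer times are governed by the conserved actions \cite{KMT,KST}. For \eqref{eq} in general only the mean, the $L^2$ norm and the energy are available. These allow the radiation to move to low frequencies and destroy the wave. The reverse process, in which energy escapes to high frequencies and leaves a wave behind, is the scenario of soliton turbulence \cite{Za}. In finite dimensions such exchanges are known to be very slow \cite{BGG}. That theory does not apply here, since infinitely many high modes resonate with one another.

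We prove that the exchange is nevertheless slower than any power. Below, $\cW$ is the two-parameter family of stable waves described in Section~\ref{waves}, and
\[
d_s(q,\phi)=\inf_{\theta}\|q-\phi(\cdot+\theta)\|_{H^s}.
\]

\begin{theorem}\label{thmO}
In case {\rm(O)}, almost every $\phi\in\cW$ has the following property. For each $R>0$ there is $C$, and for each $r>0$ there is $\eps_0>0$, such that if $g$ is real, has mean zero, and
\[
\|g\|_{L^2}\le R,\qquad \|g\|_{H^{-1}}\le\eps\le\eps_0,
\]
then the solution with data $\phi+g$ satisfies
\[
d_{-1}(q(t),\phi)\le C\eps\qquad\text{for }|t|\le\eps^{-r}.
\]
The same holds with $\phi=0$ for every irrational $\beta>0$.
\end{theorem}

\begin{theorem}\label{thmG}
In case {\rm(G)}, for almost every $\phi\in\cW$ there is $C$ with the following property. For each $\alpha\in(0,1)$ and $r>0$ there is $\eps_0>0$ such that if $g$ is real, has mean zero, and
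\[
\|g\|_{L^2}\le\eps\le\eps_0,\qquad \|g\|_{H^1}\le\eps^{-\alpha},
\]
then the solution with data $\phi+g$ exists for $|t|\le\eps^{-r}$, and there
\[
d_0(q(t),\phi)\le C\eps,\qquad \|q(t)\|_{H^1}\le C\eps^{-\alpha}.
\]
\end{theorem}

The radiation in Theorem~\ref{thmO} includes that of \cite{ETZ}, and it may be larger than the wave. In Theorem~\ref{thmG} the condition $\alpha<1$ makes $g$ small in some $H^s$ with $s>1/2$. Analytic well-posedness fails below $H^{1/2}$ \cite{CKSTT}.

\begin{cor}\label{cor}
Let $\phi$ be as in Theorem~\ref{thmO}, let $q$ be an $L^2$ solution, and put $s=-1$. Alternatively, let $\phi$ be as in Theorem~\ref{thmG}, let $q$ be a global solution bounded in $H^1$, and put $s=0$. If $\liminf_{t\to\infty}t^\kappa d_s(q(t),\phi)<\infty$ for some $\kappa>0$, then $q$ is a translate of the traveling wave.
\end{cor}

\begin{rmk}
Suppose that in Theorem~\ref{thmO} the frequencies of $g$ are comparable to $N$ and $\|g\|_{L^2}=R$. Let $w(t)$ be the difference between $q(t)$ and the nearest translate of $\phi$. For $|t|\le N^r$ the theorem and the conservation laws give
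\[
\|w\|_{H^{-1}}\les N^{-1},\qquad \|w\|_{L^2}^2=R^2+O(N^{-1}),\qquad \|w\|_{H^1}\les N .
\]
So the part of $w$ outside $N/\Lambda\le|n|\le\Lambda N$ has $L^2$ norm $O(1/\Lambda)$. On these time scales there is no cascade in either direction. We do not claim that $w$ evolves linearly for so long. We also say nothing about infinite times or about the exceptional waves.
\end{rmk}

The closest earlier results concern small perturbations of an integrable equation, or small data. Near finite-gap tori of perturbed KdV, and in high Sobolev norms, Kappeler and Montalto \cite{KMo} reach times $\eps^{-2}$ under nonresonance conditions. Huang \cite{Hu} reaches times $\eps^{-1}$ without such conditions. Bambusi and G\'erard \cite{BaG} obtain exponential times for small perturbations of Benjamin--Ono. Bernier and Gr\'ebert reach all polynomial times for generic small smooth solutions of generalized KdV \cite{BG1}, and for the low modes of small solutions of semilinear equations in the energy space \cite{BG2}. For NLS solitons below the energy norm, \cite{CKSTT2} gives polynomial bounds on the instability. In our theorems the equation need not be close to an integrable one, and neither the wave nor the energy of the perturbation is small.

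The proofs start from the fact that, in a suitable frame, the normal frequencies of the wave are $n^3-\beta/n+O(n^{-2})$. Modulo integers they accumulate only at zero. This lets us average over two angles, to any order and with no frequency cutoff. In case (G) the action conjugate to the position of the wave is then almost conserved, and so is the $L^2$ norm of the radiation. We avoid the loss of derivatives by normalizing the time-$2\pi$ map and using Kruskal's loop integral \cite{Kr}; see \cite{BHL} for maps. In case (O) we subtract both actions from the energy. What remains is a quadratic and a quartic term of the same sign, and it controls the $H^{-1}$ norm. This use of a definite remainder comes from Nekhoroshev theory \cite{Bam}. The Birkhoff coordinates of KdV serve as a tool in case (O).

We use two well-posedness facts. Equation (O) is globally well-posed in $L^2$, with persistence of regularity. Bourgain's proof for KdV \cite{Bou} applies, because $\p_x^{-1}$ is bounded and skew-adjoint. In case (G), translating $q$ by $\int_0^t\la f'(q)\ra\,dt'$ gives the gauged equation
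\begin{equation}\label{gauged}
q_t+q_{xxx}+\big(f'(q)-\la f'(q)\ra\big)q_x=0 ,
\end{equation}
where $\la\cdot\ra$ is the mean. For $s>1/2$ and data of any size in $H^s$, this equation is solved locally by contraction, with persistence of regularity; see \cite[Proposition 1, Section 10 and Remark 10.1]{CKSTT} and \cite{HL}. In particular its solutions depend analytically on the data.

\subsection{The periodic waves}\label{waves}

On functions with a given mean, \eqref{eq} is $q_t=\p_x\nabla H$. The conserved energy and momentum are
\[
H=\Big\la \tfrac12q_x^2-\int_0^qf-\tfrac\beta2(\p_x^{-1}q)^2\Big\ra,\qquad M=\tfrac12\big\la(q-\la q\ra)^2\big\ra .
\]
A wave $\phi(x-ct)$ is a critical point of $H+cM$. With $\Pi$ the projection onto mean zero, its Hessian is
\[
\cL=\Pi(-\p_x^2+\gamma-V+\beta\p_x^{-2}),\qquad V=\Pi f'(\phi),\qquad \gamma=c-\la f'(\phi)\ra .
\]
We call an even nonconstant wave \emph{stable} if $\cL$ is positive definite on the mean zero functions orthogonal to $\phi$ and $\phi'$. This is the classical condition for orbital stability in $H^1$.

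By the implicit function theorem, the stable waves form a real analytic surface. Local coordinates are $(\beta,M)$ in case (O) and $(\la\phi\ra,M)$ in case (G). The surface contains the Stokes waves $\phi=\la\phi\ra+a\cos x+O(a^2)$ with small $a>0$. We let $\cW$ be the connected component containing them, with Lebesgue measure in these coordinates. Cnoidal waves of KdV are stable at all amplitudes \cite{ABS,Jo}. Hence $\cW$ contains continuations of arbitrarily large cnoidal waves when $\beta$ is small, or when $f$ is close to $q^2/2$.

Every $\phi\in\cW$ has minimal period $2\pi$, because having a smaller period is an open and closed condition on $\cW$. Since $\phi$ solves an analytic ODE, it is jointly analytic in $x$ and the parameters. Put $\eta=\p\phi/\p M$ and $c'=\p c/\p M$. Then
\begin{equation}\label{ker}
\cL\phi'=0,\qquad \cL\eta=-c'\,\Pi\phi,\qquad \la\phi,\eta\ra=1 .
\end{equation}

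\subsection{Notation}

We write $\la u,v\ra=\la uv\ra$ and $\tau_\theta u=u(\cdot+\theta)$, and $u_n$ denotes a Fourier coefficient. The space $H^s_0$ consists of real functions of mean zero, with $\|u\|_{H^s}^2=\sum|n|^{2s}|u_n|^2$. The space $h^\sigma$ consists of complex sequences, indexed by $n\ge1$ or $n\ge2$, with $\|z\|_\sigma^2=\sum n^{2\sigma}|z_n|^2<\infty$. We regard it as a real Hilbert space and put
\[
(\tau_\theta z)_n=e^{in\theta}z_n,\qquad \Omega(z,z')=\operatorname{Im}\sum\bar z_nz_n' .
\]
We identify $u\in H_0^s$ with $(u_n/\sqrt n)_{n\ge1}\in h^{s+1/2}$. Then $\Omega(u,v)=\frac12\la u,\p_x^{-1}v\ra$ and $M(u)=\|u\|_{1/2}^2$, and Hamilton's equations are $\dot z_n=i\p H/\p\bar z_n$.

The letter $\ell$ denotes a finitely supported integer sequence, and $|\ell|=\sum|\ell_n|$. Implicit constants may depend on $\phi$ and $R$. We twice use the interpolation inequality
\begin{equation}\label{landau}
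\|u\|_{C^j}\les_N\|u\|_{C^0}^{1-j/N}\|u\|_{C^N}^{j/N},\qquad j\le N,
\end{equation}
for Banach space valued functions on $[0,1]$ or $\T\times[0,1]$.

\section{Proof of the Main Theorems}

We begin with two propositions on the linearized equation. They are proved in Sections~\ref{seclin} and~\ref{secdiv}.

\begin{prop}\label{lin}
Let $\phi\in\cW$. There are numbers $\omega_n>0$ and smooth functions $e_n$, $n\ge2$, with $\p_x\cL e_n=i\omega_ne_n$, such that the map
$S\xi=\sum_{n\ge2}\sqrt n\,(\xi_ne_n+\overline{\xi_ne_n})$ has the following properties.
\begin{itemize}
\item[(i)] $\nu_n:=\omega_n-\gamma n=n^3-\beta/n+O(n^{-2})$.
\item[(ii)] $\Omega(S\xi,S\xi')=\Omega(\xi,\xi')$ and $\Omega(S\xi,\phi')=\Omega(S\xi,\eta)=0$. For every $s$, the map $(t,p,\xi)\mapsto t\phi'+p\eta+S\xi$ is an isomorphism of $\R^2\times h^{s+1/2}$ onto $H^s_0$.
\item[(iii)] $S_\theta=\tau_\theta S\tau_{-\theta}:h^{s+1/2}\to H_0^s$ is smooth in $\theta$ in operator norm, and $\p_\theta S_\theta$ maps smoothly into $H_0^{s+1}$.
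\end{itemize}
Finitely many of the modes may be renumbered without affecting these properties.
\end{prop}

\begin{prop}\label{div}
For almost every $\phi\in\cW$ the modes can be numbered so that, for every $k$, there are $c_k,L_k>0$ with
\begin{equation}\label{dioph}
\operatorname{dist}(m\gamma+\ell\cdot\nu,\Z)\ge c_k|m|^{-L_k}\qquad\text{for }m\in\Z\setminus\{0\},\ |\ell|\le k .
\end{equation}
In case {\rm(O)}, moreover, $\ell\cdot\nu\notin\Z$ for all $\ell\ne0$.
\end{prop}

Note that \eqref{dioph} does not depend on the size of the indices occurring in $\ell$. From now on $\phi$ is a wave with these properties.

In case (G) let $\Psi(q)=q-\la q\ra$. In case (O) let $\Psi$ be the Birkhoff map of KdV. After a rescaling, its properties are as follows.
\begin{itemize}
\item[(B1)] \cite{KP,KMT} For $s\in[-1,0]\cup\mathbb N$, the map $\Psi:H^s_0\to h^{s+1/2}$ is a real analytic diffeomorphism. It preserves $\Omega$, and $M(q)=\|\Psi(q)\|_{1/2}^2$. Hence it commutes with $\tau_\theta$.
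\item[(B2)] \cite{KMMT,KM} With $z=\Psi(q)$ and $I_n=|z_n|^2$, the KdV Hamiltonian equals
\[
\textstyle\sum n^3I_n-\kappa_0\sum I_n^2+W(I),\qquad\kappa_0>0 .
\]
The function $W$ is real analytic near the nonnegative cone of $\ell^1$. On that cone $|\p W/\p I_n|\les n^{-1/2}$, locally uniformly.
\end{itemize}
The last bound is the case $s=-1/2$ of the frequency asymptotics in \cite{KM}.

Put $z^*=\Psi(\phi)$, $\tilde\eta=d\Psi(\phi)\eta$ and $\tilde S_\theta=d\Psi(\tau_\theta\phi)S_\theta$. The sequences $z^*$ and $\tilde\eta$ decay rapidly. We define $(\theta,p,\zeta)$ and $J$ by
\begin{equation}\label{chart}
z=\Psi(q)=\tau_\theta(z^*+p\tilde\eta)+\tilde S_\theta\zeta,\qquad J=M(q)-M(\phi)-\|\zeta\|_{1/2}^2 .
\end{equation}

\begin{lemma}\label{coord}
{\rm(a)} For each admissible $s\ge-1$, formula \eqref{chart} defines smooth coordinates $(\theta,p,\zeta)\in\T\times\R\times h^{s+1/2}$ on an $H^s$ neighborhood of the orbit of $\phi$. There $|p|+\|\zeta\|_{s+1/2}\sim d_s(q,\phi)$. Also $\|\zeta\|_\sigma\les\|z-\tau_\theta z^*\|_\sigma$ in every stronger admissible norm.

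{\rm(b)} $\Omega(z,dz)=(M(\phi)+J)\,d\theta+\Omega(\zeta,d\zeta)+{}$an exact form.

{\rm(c)} $J=p+Q(\theta,p,\zeta)$, where $Q$ is smooth in $\theta$ and is a bounded quadratic form in $(p,\zeta)\in\R\times h^{-1/2}$.
\end{lemma}

\begin{proof}
Part (a) follows from Proposition~\ref{lin}(ii),(iii) and the inverse function theorem.

For (b) put $\xi=\tau_{-\theta}\zeta$ and $v=\tau_{-\theta}z=z^*+p\tilde\eta+\tilde S_0\xi$. Then
\[
\Omega(z,dz)=M\,d\theta+\Omega(v,dv),\qquad \Omega(\zeta,d\zeta)=\|\zeta\|_{1/2}^2d\theta+\Omega(\xi,d\xi).
\]
Proposition~\ref{lin}(ii) gives $\Omega(v,dv)=d\,\Omega(z^*,v)+\Omega(\xi,d\xi)$, and (b) follows.

For (c), note that $\la\phi,S\xi\ra=2\Omega(S\xi,\phi')=0$. With \eqref{ker} this gives
\[
Q=\|p\tau_\theta\tilde\eta+\tilde S_\theta\zeta\|_{1/2}^2-\|\zeta\|_{1/2}^2 .
\]
The terms containing $p$ are bounded because $\tilde\eta$ decays rapidly. Let $w=S_\theta\zeta$. Differentiating $M=\|\Psi\|^2_{1/2}$ twice at $\tau_\theta\phi$, we get
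\[
M(w)-\|\tilde S_\theta\zeta\|_{1/2}^2=\operatorname{Re}\sum n\,\overline{(\tau_\theta z^*)_n}\,\big(d^2\Psi(\tau_\theta\phi)[w,w]\big)_n .
\]
This form is bounded on $H^{-1}$. Finally, since $M(w)=\Omega(w,\p_xw)$ and $S_\theta$ preserves $\Omega$,
\[
M(w)-\|\zeta\|^2_{1/2}=\Omega\big(S_\theta\zeta,(\p_\theta S_\theta)\zeta\big).
\]
This is bounded on $h^{-1/2}$ by Proposition~\ref{lin}(iii).
\end{proof}

In particular $(\theta,J,\zeta)$ are canonical coordinates. The next two theorems provide the adiabatic invariants. They are proved in Sections~\ref{secO} and~\ref{secG}.

\begin{theorem}\label{invO}
Consider case {\rm(O)}, and let $k\ge5$ and $R'>0$. There are functions $\cJ$ and $\cZ$ of $(\theta,J,\zeta)$ with the following property. If $|J|+\|\zeta\|_{-1/2}\le\delta$ and $\|\zeta\|_{1/2}\le R'$, with $\delta$ small depending on $k$ and $R'$, then
\begin{gather}
|\cJ-J|\le C_k\delta^{3/2},\label{J}\\
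-C\delta^2-C_k\delta^{21/10}\le\cZ\le-c_0\|\zeta\|_{-1/2}^2+CJ^2+C_k\delta^{21/10}.\label{Z}
\end{gather}
Along smooth solutions, $|\dot\cJ|+|\dot\cZ|\le C_k\delta^{k/2}$. The constants $c_0,C>0$ do not depend on $k$.
\end{theorem}

In case (G) we fix $s\in(1/2,1)$ and let $\cF$ be the time-$2\pi$ map of \eqref{gauged}. It is analytic on an $H^s$ neighborhood of the orbit of $\phi$.

\begin{theorem}\label{invG}
Consider case {\rm(G)}, and let $k\ge2$. Near the orbit of $\phi$ there is a function $\cM$ such that, with $\rho=d_s(q,\phi)$,
\[
|\cM(\cF q)-\cM(q)|\le C_k\rho^{k},\qquad \big|\cM(q)-\|\zeta\|^2_{1/2}\big|\le C_k\rho^{1/2}\big(d_0(q,\phi)+\rho^k\big)^2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmO}]
By approximation we may assume that $g$ is smooth. Conservation of $M$ and Lemma~\ref{coord}(a) give $\|\zeta\|_{1/2}\le R'$ as long as $q$ stays in the $H^{-1}$ chart, with $R'$ depending only on $R$ and $\phi$. At $t=0$ we have $|J|+\|\zeta\|_{-1/2}\le C_1\eps$. Take $k\ge2r+6$ in Theorem~\ref{invO}. For small $\eps$,
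\[
|\cJ(0)|\le2C_1\eps,\qquad \cZ(0)\ge-C_2\eps^2 ,
\]
with $C_1,C_2$ independent of $k$.

Suppose that $|J|+\|\zeta\|_{-1/2}\le\Lambda\eps$ up to some time $|t|\le\eps^{-r}$. Then $\cJ$ and $\cZ$ have changed by $O(\eps^3)$. For small $\eps$, \eqref{J} and \eqref{Z} give
\[
|J|\le3C_1\eps,\qquad c_0\|\zeta\|_{-1/2}^2\le(C_2+9CC_1^2+1)\eps^2 .
\]
This improves the assumed bound if $\Lambda$ is large, independently of $r$. The theorem follows by continuity. The case $\phi=0$ is covered by Remark~\ref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmG}]
If $q$ is a solution and $w=q-\phi$, where $\phi$ stands for any translate of the traveling wave, then
\[
\tfrac12\tfrac{d}{dt}\la w^2\ra=-\la\phi',f(\phi+w)-f(\phi)-f'(\phi)w\ra .
\]
Hence, as long as $q$ stays in a fixed ball of $L^\infty$,
\begin{equation}\label{gron}
d_0(q(t+t'),\phi)\les d_0(q(t),\phi),\qquad0\le t'\le2\pi .
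\end{equation}

Choose $s>1/2$ with $\vartheta=1-s-\alpha s>0$, and $k$ with $\vartheta k\ge r+3$. Suppose that on $[0,T]$, $T\le\eps^{-r}$, we have $d_0(q,\phi)\le\Lambda\eps$ and $\|q\|_{H^1}\le\Lambda\eps^{-\alpha}$. Let $w$ be the difference between $q(t)$ and the translate of $\phi$ nearest to it in $L^2$. By interpolation $\|w\|_{H^s}\les\Lambda\eps^\vartheta$, so $\|w\|_{L^\infty}\le1$ for small $\eps$. Since $\phi$ is a critical point of $H+cM$,
\[
(H+cM)(q)-(H+cM)(\phi)=\tfrac12\la w_x^2\ra+O(\la w^2\ra).
\]
Thus $\|w_x\|_{L^2}\le\eps^{-\alpha}+O(\Lambda\eps)$, which improves the second assumed bound.

Next, $\cF^j(\phi+g)$ is a translate of $q(2\pi j)$. By Theorem~\ref{invG}, $\cM$ changes by $O(\eps^3)$ along these iterates, and $\cM=\|\zeta\|_{1/2}^2+o(\eps^2)$ at each of them. Hence $\|\zeta\|_{1/2}\les\eps$. Also $|M(q)-M(\phi)|\les\eps$ by conservation, so $|p|\les\eps$. Therefore $d_0(q(2\pi j),\phi)\les\eps$, and \eqref{gron} gives the same bound at all times in $[0,T]$. For small $\eps$ the implicit constant does not depend on $\Lambda$, $\alpha$ or $r$. So the bootstrap closes for large $\Lambda$, and the $H^1$ bound continues the solution. Negative times follow from the symmetry $(x,t)\mapsto(-x,-t)$.
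\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
There are times $t_j\to\infty$ with $d_s(q(t_j),\phi)<\eps_j:=t_j^{-\kappa/2}$. In particular $q$ and $\phi$ have the same mean. Apply the relevant theorem backwards from $t_j$, with $r=2/\kappa$. This gives $d_s(q(0),\phi)\le C\eps_j\to0$.
\end{proof}

\section{Averaging for the Ostrovsky Equation}\label{secO}

In this section we prove Theorem~\ref{invO}. By (B2), $H=\sum n^3|z_n|^2+\cN(z)$, where
\[
\cN(z)=-\kappa_0\sum|z_n|^4+W(I)-\tfrac\beta2\|\Psi^{-1}z\|_{H^{-1}}^2
\]
is real analytic on $h^0$. Let $\cN_j(w)$ be the Taylor term of degree $j$ of $\cN$ at $\tau_\theta z^*$.

\begin{lemma}\label{N34}
For every $j$, $|\p_\theta^j\cN_3(w)|\les_j\|w\|_{-1/5}^3$. Moreover,
\[
-C\|w\|_0^4\le\cN_4(w)\le C\|w\|_{-1/5}^2\|w\|_0^2 .
\]
\end{lemma}

\begin{proof}
The last term of $\cN$ is analytic on $h^{-1/2}$, so it satisfies these bounds. The first term contributes $-\kappa_0\sum|w_n|^4\le0$ to $\cN_4$. Its contribution to $\cN_3$ contains the rapidly decaying factor $z_n^*$.

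It remains to consider $W$ at $I^*=(|z_n^*|^2)$. The functions $\p_nW=\p W/\p I_n$ are bounded, uniformly in $n$, on a complex ball about $I^*$ in $\ell^1$. They are $O(n^{-1/2})$ on its nonnegative part. Apply \eqref{landau} to $t\mapsto\p_nW(I^*+ty)$ with $y\ge0$ small. Polarizing, and splitting vectors into positive and negative parts, we obtain
\[
\|d^j\p_nW(I^*)\|\les_jn^{-2/5}
\]
as multilinear forms on $\ell^1$.

The actions of $\tau_\theta z^*+w$ are $I^*+l+y$, where $l_n=2\operatorname{Re}\overline{(\tau_\theta z^*)_n}w_n$ and $y_n=|w_n|^2$. We have
\[
\|\p_\theta^jl\|_{\ell^1}\les_j\|w\|_{-1/2},\qquad \|y\|_{\ell^1}=\|w\|_0^2,\qquad \sum n^{-2/5}y_n=\|w\|^2_{-1/5}.
\]
The cubic terms of $W$ are multiples of $d^2W[l,y]$ and $d^3W[l,l,l]$. The quartic terms are multiples of $d^2W[y,y]$, $d^3W[l,l,y]$ and $d^4W[l,l,l,l]$. Each satisfies the stated bounds.
\end{proof}

We expand $H+cM$ at the critical point $\tau_\theta z^*$. By \eqref{ker} and Proposition~\ref{lin}, its quadratic part is $\sum\omega_n|\zeta_n|^2-\frac{c'}2p^2$. Its higher order part is that of $\cN$. Since $M=M(\phi)+J+\|\zeta\|_{1/2}^2$, and $c=\gamma$ in case (O), up to a constant we have
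\[
H=H_0+P,\qquad H_0=-\gamma J+\sum\nu_n|\zeta_n|^2 .
\]
Here $P$ is the sum of $-\frac{c'}2p^2$ and the Taylor remainder of order three of $\cN$, evaluated at $p\tau_\theta\tilde\eta+\tilde S_\theta\zeta$. It is a smooth function of $(\theta,J,\zeta)$ near $\T\times\{0\}$ in $\T\times\R\times h^0$.

Give $\zeta$ weight one and $J$ weight two, and put $\rho=|J|^{1/2}+\|\zeta\|_0$. Let $\cP_j$ be the space of continuous real polynomials in $(J,\zeta)\in\R\times h^0$ which are homogeneous of weight $j$ and depend smoothly on $\theta$. Their gradients take values in $h^0$. Therefore the Poisson bracket, normalized by $\dot F=\{F,H\}$, maps $\cP_i\times\cP_j$ to $\cP_{i+j-2}$.

The Taylor series of $P$ is $P_3+P_4+\cdots$ with $P_j\in\cP_j$. Put $w=\tilde S_\theta\zeta$ and $p_2=J-Q(\theta,0,\zeta)$. Then $p=p_2+O(\rho^3)$, and
\begin{equation}\label{P34}
P_3=\cN_3(w),\qquad P_4=-\tfrac{c'}2p_2^2+p_2\,d\cN_3(w)[\tau_\theta\tilde\eta]+\cN_4(w).
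\end{equation}

By Proposition~\ref{div}, $\nu_n\notin\Z$. So we can write $\nu_n=A_n+b_n$ with $A_n\in\Z$ and $-1<b_n<0$. Since $\beta>0$, Proposition~\ref{lin}(i) gives $-b_n\sim1/n$. Hence
\begin{equation}\label{B}
B:=\sum b_n|\zeta_n|^2\quad\text{satisfies}\quad -B\sim\|\zeta\|_{-1/2}^2 .
\end{equation}
Let $\bar F$ denote the average of $F$ over the $\T^2$ action
\[
(\theta,J,\zeta_n)\mapsto(\theta+t_1,J,e^{iA_nt_2}\zeta_n).
\]

Let $\varphi^t$ be the flow of $H_0$. Let $\cD_j$ consist of those $F\in\cP_j$ for which there is $DF\in\cP_j$ with $F\circ\varphi^t-F=\int_0^tDF\circ\varphi^{t'}dt'$. For such $F$ we have $\{F,H_0\}=DF$. Since $\varphi^t$ is symplectic, these spaces are closed under brackets, and $D$ is a derivation on them. If $F=\bar F$, then $F\in\cD_j$ and $DF=\{F,B\}$.

\begin{lemma}\label{hom}
For $F\in\cP_j$ there is $\chi\in\cD_j$ with $D\chi=F-\bar F$. If $F$ does not depend on $J$, and $F$ and its $\theta$ derivatives are bounded polynomials on $h^{-1/5}$, then the same is true of $\chi$.
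\end{lemma}

\begin{proof}
Write $F-\bar F=\sum_mG_m$, where $G_m$ is proportional to $e^{im\theta}$. For finitely supported $\zeta$, the function $t\mapsto G_m\circ\varphi^t$ is a trigonometric polynomial with frequencies $-m\gamma+\ell\cdot\nu$, $|\ell|\le j$. For $m\ne0$ these have modulus at least $d_m=c_j|m|^{-L_j}$.

For $m=0$ only those $\ell$ with $\ell\cdot A\ne0$ occur. The set $\{\ell\cdot b:|\ell|\le j\}$ is compact, because $b_n\to0$. By Proposition~\ref{div} it contains no nonzero integer. So these frequencies have modulus at least some $d_0>0$.

Choose a real $\mathcal K\in L^1(\R)$ with $\int\mathcal K(t)e^{i\xi t}dt=1/(i\xi)$ for $|\xi|\ge1$. Such a function exists because $1/\xi$ has a smooth odd extension which lies in $H^1(\R)$. Put
\[
\chi=\sum_m\int_\R\mathcal K(d_mt)\,G_m\circ\varphi^t\,dt .
\]
The flow $\varphi^t$ preserves every $\|\zeta\|_\sigma$. So in either norm the $m$th term is $O(d_m^{-1}\|G_m\|)$, and this decays rapidly in $m$. The equation holds for finitely supported $\zeta$, and then in general by density.
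\end{proof}

We now work with formal series graded by weight. Let $\operatorname{ad}_\chi F=\{F,\chi\}$, so that $\operatorname{ad}_\chi H_0=-D\chi$. Using Lemma~\ref{hom} repeatedly, choose $\chi_j\in\cD_j$ so that $T=e^{\operatorname{ad}_{\chi_k}}\cdots e^{\operatorname{ad}_{\chi_3}}$ satisfies
\[
TH=H_0+Z+(\text{weights}>k),\qquad Z=Z_3+\dots+Z_k,\qquad Z_j=\bar Z_j .
\]
The first terms are $Z_3=\bar P_3$ and $Z_4=\bar P_4+\frac12\overline{\{P_3+\bar P_3,\chi_3\}}$.

Both $J$ and $B+Z$ Poisson commute with $H_0+Z$. Let $\cJ$ and $\cZ$ be the parts of weight at most $k$ of $T^{-1}J$ and $T^{-1}(B+Z)$. Their terms lie in the spaces $\cD_j$. By the Jacobi identity and the derivation property, $T$ respects their brackets with $H$. Hence $\{\cJ,H\}$ and $\{\cZ,H\}$ contain no terms of weight at most $k$. By Taylor's theorem for $P$, along smooth solutions
\[
|\dot\cJ|+|\dot\cZ|\le C_k\rho^{k+1}.
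\]

Under the hypotheses of the theorem, interpolation gives
\[
\rho\les\delta^{1/2},\qquad\|\zeta\|_{-1/5}\les\delta^{7/10}.
\]
This proves the bound on the time derivatives. It also proves \eqref{J}, since $\cJ=J+O(\rho^3)$.

To prove \eqref{Z}, write
\begin{align*}
\cZ={}&B+\bar P_4+\big(Z_3-\{B,\chi_3\}\big)-\{B,\chi_4\}\\
&+\tfrac12\overline{\{P_3+Z_3,\chi_3\}}-\{Z_3,\chi_3\}+\tfrac12\{\{B,\chi_3\},\chi_3\}+O(\rho^5).
\end{align*}
By Lemmas~\ref{N34} and~\ref{hom}, the functions $P_3$, $Z_3$, $\chi_3$ and $\{B,\chi_3\}$ are cubic forms in $\zeta$, bounded on $h^{-1/5}$ and independent of $J$. Each of them is $O(\delta^{21/10})$. Their gradients are $O(\delta^{7/5})$ in $h^0$, so the bracket of any two is $O(\delta^{14/5})$. Also
\[
|\{B,\chi_4\}|\les\|(b_n\zeta_n)\|_0\,\rho^3\les\delta^{5/2},\qquad \rho^5\les\delta^{5/2}.
\]
Finally, $p_2=J+O(\delta^2)$ by Lemma~\ref{coord}(c). So \eqref{P34} and Lemma~\ref{N34} give
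\[
-C\delta^2\le P_4\le CJ^2+C\delta^{12/5}.
\]
These bounds pass to $\bar P_4$, because the $\T^2$ action preserves the hypotheses. Together with \eqref{B} they prove \eqref{Z}. \qed

\begin{rmk}\label{zero}
For $\phi=0$ we omit $\theta$ and $J$ and take $\zeta=z$, with $n\ge1$. Then $H_0=\sum(n^3-\beta/n)|\zeta_n|^2$, and we take $A_n=n^3$ and $b_n=-\beta/n$. In Lemma~\ref{hom} only $m=0$ occurs. All it requires is that $\ell\cdot b$ never be a nonzero integer, which holds for irrational $\beta$. The rest of the argument is unchanged.
\end{rmk}

\section{Averaging for Generalized KdV}\label{secG}

In this section we prove Theorem~\ref{invG}. We use $\mu=M(q)-M(\phi)$ as a coordinate in place of $p$, and put
\[
X=h^{s+1/2},\quad v=(\mu,\zeta),\quad |v|=|\mu|+\|\zeta\|_X,\quad |v|_*=|\mu|+\|\zeta\|_{1/2}.
\]
Then $|v|\sim d_s(q,\phi)$ and $|v|_*\sim d_0(q,\phi)$.

Under \eqref{gauged} the wave moves with speed $\gamma$. Modulo multiples of the tangent to the orbit,
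\[
d\cF(\tau_\theta\phi)=\tau_{\theta-2\pi\gamma}\,e^{2\pi\p_x\cL}\,\tau_{-\theta}.
\]
By \eqref{ker} and Proposition~\ref{lin}, the smooth map $\cF$ therefore has the form
\[
\cF(\theta,\mu,\zeta)=\big(\theta-2\pi\gamma+O(|v|),\ \mu,\ U\zeta+O(|v|^2)\big),\qquad(U\zeta)_n=e^{2\pi i\nu_n}\zeta_n .
\]
Let $\cF_0(\theta,\mu,\zeta)=(\theta-2\pi\gamma,\mu,U\zeta)$.

Call a smooth $X$-valued function $\psi(\theta,v)$ \emph{tame} if, for every $\kappa\in(0,1)$, we have $\|\psi\|_{1/2}\les_\kappa|v|_*^\kappa$ near $v=0$. By \eqref{gron}, the $\zeta$ component of $\cF$ is tame. Among maps that preserve $\mu$ and the circle $v=0$, tameness of the $\zeta$ component is preserved under composition.

Let $\psi$ be tame. Apply \eqref{landau}, with $N$ large, to $(\theta,t)\mapsto\psi(\theta,tv)$, and then use homogeneity. This shows that the Taylor term $\psi^{(j)}$ of degree $j$ satisfies
\begin{equation}\label{tame}
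\|\p_\theta^i\psi^{(j)}(\theta,v)\|_{1/2}\les_{i,j,\kappa}|v|_*^\kappa\,|v|^{j-\kappa}\qquad\text{for all }i\ge0,\ \kappa\in(0,1).
\end{equation}

\begin{lemma}\label{nf}
For every $k$ there are maps
\begin{align*}
\Phi(\theta,v)&=\big(\theta+\psi_0(\theta,v),\ \mu,\ \zeta+\psi_1(\theta,v)\big),\\
\mathcal G(\theta,v)&=\big(\theta-2\pi\gamma+g_0(v),\ \mu,\ U\zeta+g_1(v)\big),
\end{align*}
polynomial in $v$ and smooth in $\theta$, with the following properties. We have $\psi_0,g_0=O(|v|)$. The functions $\psi_1$ and $g_1$ are tame and $O(|v|^2)$. The difference $\cF\circ\Phi-\Phi\circ\mathcal G$ and its $\theta$ derivative are $O(|v|^{k})$.
\end{lemma}

\begin{proof}
Start with $\Phi=\mathrm{id}$ and $\mathcal G=\cF_0$. Suppose that $\cF\circ\Phi-\Phi\circ\mathcal G=(E_0,0,E_1)$ is $O(|v|^j)$. Then $E_1$ is tame, and $E_1^{(j)}$ vanishes if $j=1$. Let $g$ be the $\theta$ average of $E_1^{(j)}$, and solve
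\begin{equation}\label{h1}
\psi\circ\cF_0-U\psi=E_1^{(j)}-g .
\end{equation}
Adding $\psi$ to $\psi_1$ and $g$ to $g_1$ removes $E_1^{(j)}$, and it keeps $E_0=O(|v|^j)$. Now let $g$ be the $\theta$ average of the new $E_0^{(j)}$, and solve
\begin{equation}\label{h0}
\psi\circ\cF_0-\psi=E_0^{(j)}-g .
\end{equation}
Adding $\psi$ to $\psi_0$ and $g$ to $g_0$ removes $E_0^{(j)}$. It changes $E_1$ only by $O(|v|^{j+2})$.

It remains to solve the two equations. Write \eqref{h1} as $(T-1)\psi=\sum_{m\ne0}G_m$, where $T\psi=U^{-1}\psi\circ\cF_0$ and $G_m$ is proportional to $e^{im\theta}$. For finitely supported $\zeta$, each coordinate of $T^lG_m$ is a finite combination of exponentials $e^{2\pi il\xi}$, where $\xi=-m\gamma+\ell\cdot\nu$ and $|\ell|\le j+1$. By \eqref{dioph}, $\operatorname{dist}(\xi,\Z)\ge d_m=c_{j+1}|m|^{-L_{j+1}}$. A smooth cutoff gives coefficients $a_{m,l}$ with
\[
\sum_{l\in\Z}a_{m,l}e^{2\pi il\xi}=\frac1{e^{2\pi i\xi}-1}\quad\text{if }\operatorname{dist}(\xi,\Z)\ge d_m,\qquad\sum_l|a_{m,l}|\les d_m^{-2}.
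\]
Put $\psi=\sum_{m,l}a_{m,l}T^lG_m$. The operator $T$ preserves the norm of an $X$-valued polynomial, and it preserves the best constant in \eqref{tame}. In both senses $G_m$ decays rapidly in $m$. So $\psi$ is smooth and tame, and it solves \eqref{h1} by density. Equation \eqref{h0} is solved in the same way, with $U$ omitted, taking the real part at the end.
\end{proof}

Let $\Gamma$ be a closed $C^1$ curve in the chart on which $\mu$ is constant and $\theta$ winds once. By Lemma~\ref{coord}(b),
\[
\mathcal A(\Gamma):=\frac1{2\pi}\oint_\Gamma\Big(\|\zeta\|_{1/2}^2\,d\theta-\Omega(\zeta,d\zeta)\Big)=M-\frac1{2\pi}\oint_\Gamma\Omega(z,dz).
\]
Equation \eqref{gauged} reads $q_t=\p_x\nabla H+\la f'(q)\ra\,\p_x\nabla M$. So, for a curve of smooth solutions,
\[
\frac d{dt}\oint\Omega(z,dz)=-\oint\big(dH+\la f'(q)\ra\,dM\big)=0 ,
\]
because $M$ is constant on the curve. Truncating $\zeta$ and passing to the limit, we obtain $\mathcal A(\cF\Gamma)=\mathcal A(\Gamma)$ for all such $C^1$ curves.

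The map $\Phi$ is a diffeomorphism near the circle $v=0$. Let $\Gamma_v$ be the curve $\theta\mapsto\Phi(\theta,v)$. For $q=\Phi(\theta',v')$ we define
\[
\cM(q)=\mathcal A(\Gamma_{v'}).
\]
This is a smooth function of $v'=(\mu,\zeta')$, and $|v'|\sim\rho$.

Put $v^+=(\mu,U\zeta'+g_1(v'))$. Since $g_0$ and $g_1$ do not depend on $\theta$, Lemma~\ref{nf} shows that $\cF\Gamma_{v'}$ is within $O(\rho^k)$ in $C^1$ of a reparametrization of $\Gamma_{v^+}$. It also shows that the $v$ component of $\Phi^{-1}(\cF q)$ is $v^++O(\rho^k)$. Hence
\[
\cM(\cF q)=\mathcal A(\Gamma_{v^+})+O(\rho^k)=\mathcal A(\cF\Gamma_{v'})+O(\rho^k)=\cM(q)+O(\rho^k).
\]

For the second estimate, use \eqref{tame} with $\kappa=1-1/(2k)$ and Young's inequality. For all $\theta$,
\[
\|\psi_1(\theta,v')\|_{1/2}+\|\p_\theta\psi_1(\theta,v')\|_{1/2}\les_k\rho^{2-\kappa}|v'|_*^\kappa\les\rho^{1/2}\big(|v'|_*+\rho^k\big).
\]
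Since $\zeta=\zeta'+\psi_1(\theta',v')$, for small $\rho$ this gives $|v'|_*\les d_0(q,\phi)+\rho^k$. Now
\[
\cM(q)=\frac1{2\pi}\int_0^{2\pi}\Big(\|\zeta'+\psi_1\|^2_{1/2}\,(1+\p_\theta\psi_0)-\Omega(\zeta'+\psi_1,\p_\theta\psi_1)\Big)d\theta ,
\]
and $\p_\theta\psi_0=O(\rho)$. Thus $\cM(q)=\|\zeta\|_{1/2}^2+O\big(\rho^{1/2}(d_0(q,\phi)+\rho^k)^2\big)$. \qed

\section{Proof of Proposition~\ref{lin}}\label{seclin}

We have $V_0=0$ and $|V_j|\les e^{-2\sigma|j|}$ for some $\sigma>0$. This holds locally uniformly, also for complex parameters near real ones. Put $\lambda_k=k^3+\gamma k-\beta/k$. The equation $\p_x\cL e=i\omega e$ says that the $k$th Fourier coefficient of $e$, multiplied by $\lambda_k-\omega$, equals $k(Ve)_k$.

Let $|n|>K$, with $K$ large. We look for $e=e^{inx}+v$ with $v_n=0$, and for $\omega=\lambda_n+y$. The equation becomes
\[
v_{n+j}=m_j(Ve)_{n+j}\quad(j\ne0),\qquad y=-n(Vv)_n,
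\]
where $m_j=(n+j)/(\lambda_{n+j}-\lambda_n-y)$ and $m_{-n}=0$. We have $|\lambda_k-\lambda_n|\gtrsim|k-n|(k^2+n^2)$. So for $|y|\le|n|$ we get $m_j=O(1/|n|)$ and $\p_ym_j=O(|n|^{-3})$.

In the norm $\sum_je^{\sigma|j|}|v_{n+j}|$, the first equation therefore has a unique solution $v(y)=O(1/|n|)$, and $\p_yv=O(|n|^{-3})$. The second equation is then a contraction, with solution $y=O(1)$. This defines $e_n$ and $\omega_n$ for $|n|>K$, analytically in the parameters. For real parameters the $V_j$ are real, so $\omega_n$ is real, $\omega_{-n}=-\omega_n$ and $e_{-n}=\bar e_n$.

For $0<|j|\le|n|/2$ we have $m_j=\frac1{3nj}+O(|j||n|^{-3})$. Iterating the first equation twice gives
\[
y=-\sum_{j\ne0}\frac{V_{-j}V_j}{3j}-\frac1{9n}\sum_{j,k\ne0}\frac{V_{-j}V_{j-k}V_k}{jk}+O(n^{-2}).
\]
The first sum vanishes under $j\mapsto-j$. The second equals $\la V(\p_x^{-1}V)^2\ra$, which is zero. This proves (i).

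Extend $\Omega$ bilinearly. Since $\p_x\cL$ is skew with respect to $\Omega$, we have $\Omega(e_n,e_k)=0$ unless $k=-n$. Also $\Omega(e_{-n},e_n)=(1+O(1/n))/(2in)$. So we can normalize $e_n$ by a real factor $1+O(1/n)$.

Let $T$ fix $e^{inx}$ for $0<|n|\le K$ and send $e^{inx}$ to $e_n$ for $|n|>K$. Then $T=I+O(1/K)$ on $H^s$ for $|s|\le5$. Put
\[
E=\{u:\ \Omega(u,e_n)=0\text{ for all }|n|>K\}.
\]
If $T^t$ is the transpose, $E$ is the image under $\p_x(T^t)^{-1}$ of the mean zero trigonometric polynomials of degree at most $K$. So $E$ has dimension $2K$, is the same in each $H^s$ with $|s|\le4$, and depends analytically on the parameters. It is invariant under $\p_x\cL$, and hence consists of smooth functions. It is complementary to the closed span of the $e_n$, so $\Omega$ is nondegenerate on it.

By \eqref{ker}, $E$ contains $\phi'$ and $\eta$, and $\Omega(\eta,\phi')=\frac12$. Let $w\in E$ be nonzero and $\Omega$-orthogonal to both. Then $\la w,\phi\ra=0$, and $w$ is not a multiple of $\phi'$. So $\la\cL w,w\ra>0$ by stability. Williamson's theorem on this subspace gives the remaining eigenfunctions $e_2,\dots,e_K$, with $\omega_n>0$, in any order. For later use we note that $\prod_{n=2}^K(x-\omega_n^2)$ has coefficients analytic in the parameters.

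The identities in (ii) now hold by construction. For all $n\ge2$, $k\in\Z$ and $j\ge0$,
\[
|(e_n)_k-\delta_{nk}|\les_jn^{-1}(1+|k-n|)^{-j}.
\]
Conjugation by $\tau_\theta$ multiplies $(e_n)_k$ by $e^{i(k-n)\theta}$, so Schur's test gives (iii). The same bound shows that the map in (ii) is a compact perturbation of an isomorphism. Pairing with $\phi'$, $\eta$ and the $e_n$ shows that it is injective. Hence it is an isomorphism. \qed

\section{Proof of Proposition~\ref{div}}\label{secdiv}

\emph{Step 1: Stokes waves.} We use the amplitude $a$ as the second parameter. Put $f_j=f^{(j)}(\la\phi\ra)$ and $\omega_n^0=n^3-n+\beta(n-1/n)$. The profile equation gives
\[
\Pi\phi=a\cos x+\frac{a^2f_2}{2\omega_2^0}\cos2x+O(a^3),\qquad \gamma=\beta-1+a^2\gamma_2+O(a^3),
\]
where $\gamma_2=f_2^2/(4\omega_2^0)-f_3/8$. At $a=0$ the eigenvalues $\omega_n^0$, $n\ge2$, are simple. So all the $\omega_n$ are analytic on a small patch of parameters that includes $a=0$. Since $V=af_2\cos x+O(a^2)$ has mean zero, second order perturbation theory gives
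\begin{gather*}
\nu_n=n^3-\beta/n+a^2\sigma_n+O(a^3),\\
\sigma_n=\frac{f_2^2}4\Big(\frac{n(n-1)}{\omega^0_n-\omega^0_{n-1}}-\frac{n(n+1)}{\omega^0_{n+1}-\omega^0_n}\Big).
\end{gather*}
Suppose that $m\gamma+\ell\cdot\nu$ is constant on this patch. Then $m\gamma_2+\ell\cdot\sigma\equiv0$.

In case (G) we have $\sigma_n=0$. Also $24\gamma_2=f_2^2-3f_3$ is a nonzero polynomial in $\la\phi\ra$. Hence $m=0$.

In case (O) we have $f_2=1$ and $f_3=0$, and the relation is an identity between rational functions of $\beta$. The difference $\omega^0_{n+1}-\omega_n^0$ vanishes only at
\[
\beta_n=-\frac{3n^2(n+1)^2}{n(n+1)+1},
\]
and these numbers are distinct. The poles of $\sigma_n$ are $\beta_{n-1}$ and $\beta_n$, and the only pole of $\gamma_2$ is $\beta_1$. If $n$ is the largest index with $\ell_n\ne0$, the pole at $\beta_n$ cannot cancel. Hence $\ell=0$, and then $m=0$.

\emph{Step 2: Continuation.} Join a given point of $\cW$ to the Stokes patch by a path. Let $O$ be a small connected neighborhood of the path, and fix one $K$ for $O$ in Section~\ref{seclin}. The discriminant of $\prod_{n=2}^K(x-\omega_n^2)$ is analytic on $O$ and nonzero on the patch. So its zero set has measure zero. Its complement in a thin complex neighborhood of $O$ is connected. Therefore, near any point of $O$ outside the zero set, the $\omega_n$ can be numbered so that they are simultaneous analytic continuations of the Stokes frequencies. The conclusions of Step 1 then hold near that point.

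It follows that, up to a null set, $\cW$ is covered by countably many coordinate squares with the following properties:
\begin{itemize}
\item the $\nu_n$ are analytic, and $\nu_n-n^3=O(1/n)$;
\item $|\nabla\nu_n|\les1$ uniformly in $n$, by Cauchy's estimate;
\item the derivative of $\gamma$ in one coordinate direction is bounded away from zero;
\item $m\gamma+\ell\cdot\nu$ is nonconstant when $m\ne0$, and in case (O) whenever $(m,\ell)\ne0$.
\end{itemize}
Fix such a square. Outside a null set, none of these countably many nonconstant analytic functions takes an integer value. This gives the last assertion of the proposition. Moreover, the set $\{\ell\cdot\nu:|\ell|\le k\}$ is compact modulo $\Z$. So for each fixed $m\ne0$ the left side of \eqref{dioph} has a positive lower bound. It remains to treat large $|m|$.

\emph{Step 3: Large $m$.} Fix $k$ and $L$. For $|m|$ large and $|\ell|\le k$, the derivative of $m\gamma+\ell\cdot\nu$ in the chosen direction is comparable to $|m|$. So the set where this function is within $d$ of $\Z$ has measure $O(d)$. There are $O(|m|^{kL})$ vectors $\ell$ with $|\ell|\le k$ supported in $[2,|m|^L]$. By the Borel--Cantelli lemma, for almost every wave and all $k,L\in\mathbb N$, these $\ell$ satisfy
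\begin{equation}\label{BC}
\operatorname{dist}(m\gamma+\ell\cdot\nu,\Z)\ge|m|^{-kL-2}\qquad\text{for all large }|m| .
\end{equation}

We remove the restriction on the support by induction on $k$, following the idea of \cite{BG2}. The case $k=0$ is contained in \eqref{BC}. Assume \eqref{dioph} for $k-1$, and take an integer $L\ge L_{k-1}+1$. If $\ell$ is supported in $[2,|m|^L]$, use \eqref{BC}. Otherwise $\ell_n\ne0$ for some $n>|m|^L$. For large $|m|$,
\[
\operatorname{dist}(\nu_n,\Z)\le C|m|^{-L}\le\tfrac12c_{k-1}|m|^{-L_{k-1}} .
\]
Removing one copy of $\pm\nu_n$ and applying the inductive hypothesis gives the lower bound $\frac12c_{k-1}|m|^{-L_{k-1}}$. This proves \eqref{dioph} for $k$. \qed

\end{document}
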